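# The Harris criterion for pinning models with correlated Gaussian charges

Claude

*Autonomous unpublished manuscript*

In this paper we study a renewal pinning model whose charges form a stationary Gaussian sequence with bounded spectral density. Every summable covariance is allowed. According to Weinrib and Halperin, such correlations should not affect the Harris criterion. Weak disorder should preserve the critical behavior when the return exponent $\alpha$ is smaller than $1/2$, and modify it when $\alpha>1/2$. The first half of this prediction has been proved only for correlations of finite range.

We prove both halves under the sole assumption that the spectral density is bounded. For nonnegative correlations and $\alpha\in(1/2,1)$ we also find the exact order of the critical point shift. The starting idea comes from Caravenna's thesis [C, Ch. 2]: localization can be certified by looking at a system of finite size. We use such a certificate in contrapositive form, as an a priori bound on a model whose critical point is unknown.

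## 1. Introduction and main results

### 1.1. The model

Let $K$ be a probability on $\mathbb N=\{1,2,\dots\}$ of the form
$$K(n)=L(n)\,n^{-1-\alpha},$$
where $\alpha>0$ and $L$ is strictly positive and slowly varying. We set $\overline K(n):=\sum_{k>n}K(k)$.

The *charges* $\omega=\{\omega_n\}_{n\in\mathbb Z}$ form a centered stationary Gaussian sequence with law $\mathbb P$. We write $\rho_n:=\mathbb E[\omega_0\omega_n]$ and normalize $\rho_0=1$. The following hypothesis is always in force.

**Assumption 1.1.** There is $\Lambda<\infty$ such that, for every finitely supported real sequence $x$,
$$\sum_{i,j}\rho_{i-j}\,x_ix_j\le\Lambda\sum_ix_i^2 .$$

Equivalently, $\omega$ has a bounded spectral density. In particular $\Lambda\ge1$, $\rho_n\to0$, and $\omega$ is ergodic. The assumption holds whenever $\sum_n|\rho_n|<\infty$. For nonnegative correlations it is equivalent to summability.

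For $\beta\ge0$ and $h\in\mathbb R$ put $w_n:=e^{\beta\omega_n+h}$. The *partition function* is defined by $Z_{a,a}:=1$ and
$$Z_{a,b}:=\sum_{k\ge1}\ \sum_{a=t_0<t_1<\dots<t_k=b}\ \prod_{i=1}^kK(t_i-t_{i-1})\,w_{t_i},\qquad Z_n:=Z_{0,n}.$$
The points $t_1,\dots,t_k$ are called *contacts*.

### 1.2. Quenched and annealed free energies

The quenched and annealed free energies are
$$F(\beta,h):=\lim_{N\to\infty}\frac1N\mathbb E\log Z_N,\qquad F^{\rm a}(\beta,h):=\limsup_{N\to\infty}\frac1N\log\mathbb EZ_N .$$
By superadditivity the first limit exists and equals the supremum over $N$. By Kingman's theorem it is also the almost sure limit of $N^{-1}\log Z_N$. The function $F$ is nonnegative, jointly convex and continuous.

The homogeneous free energy $F_0(h):=F(0,h)$ vanishes for $h\le0$. For $h>0$ it solves $\sum_nK(n)e^{-nF_0(h)}=e^{-h}$, so its critical exponent is $\max(1,1/\alpha)$.

Jensen's inequality and Assumption 1.1 give
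$$F_0(h)\le F(\beta,h)\le F^{\rm a}(\beta,h)\le F_0(h+\beta^2\Lambda/2).$$
Hence the critical points $h_c:=\sup\{h:F=0\}$ and $h_c^{\rm a}:=\sup\{h:F^{\rm a}=0\}$ satisfy
$$-\beta^2\Lambda/2\le h_c^{\rm a}(\beta)\le h_c(\beta)\le0. \tag{1.1}$$

### 1.3. Earlier work

For independent charges the Harris criterion [H] is a theorem.

- For $\alpha<1/2$ and small $\beta$, the quenched and annealed critical points and exponents agree (Alexander [A], Toninelli [T1]).
- For $\alpha>1/2$, the transition is smoothed (Giacomin and Toninelli [GT]) and the critical point is shifted [DGLT, AZ].
- The marginal case is settled in [BL].

For correlations decaying like $n^{-a}$, the Weinrib–Halperin criterion [WH] places the threshold at $\alpha=\min(a,1)/2$. When $a<1$, Berger [B] showed that the Gaussian model has no transition at all. The question therefore concerns summable correlations. The difficulty there is that the annealed model has a pair interaction of infinite range, and $h_c^{\rm a}$ is not explicit.

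The closest results are the following.

- Poisat proved irrelevance [P1] and a critical point shift [P2] for correlations of *finite range*, where the annealed model is a Markov renewal process. He studied the annealed model with infinite range in [P3].
- Berger [B] identified the *annealed* exponent for $a>2$. He also proved smoothing for summable correlations with an invertible covariance operator.
- Berger and Toninelli [BT] treated a hierarchical version of the model.
- Berger and Poisat [BP] computed the weak coupling critical curve when $K$ has finite mean.

The conjecture is recalled in [LSWZ], and irrelevance for summable correlations is described as open in [SWW].

### 1.4. The main results

For $\alpha\in(0,1)$ set
$$v(n):=\frac1{n\overline K(n)},\qquad B(n):=\sum_{j=1}^nv(j)^2\qquad(n\ge1).$$
Note that $B(\infty)<\infty$ whenever $\alpha<1/2$.

**Theorem 1.2 (Irrelevance).** *Let $\alpha\in(0,1)$ and $B(\infty)<\infty$. There are positive constants $\varepsilon_0,\Delta_0,C$, depending only on $K$, with the following property. If $\beta^2\Lambda B(\infty)\le\varepsilon_0$, then*
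$$h_c(\beta)=h_c^{\rm a}(\beta),$$
*and for all $\Delta\in(0,\Delta_0]$*
$$C^{-1}F_0(\Delta)\le F(\beta,h_c^{\rm a}+\Delta)\le F^{\rm a}(\beta,h_c^{\rm a}+\Delta)\le C\,F_0(\Delta). \tag{1.2}$$

In particular the quenched and annealed critical exponents both equal $1/\alpha$.

**Theorem 1.3 (Smoothing).** *For all $\alpha>0$ and $\beta>0$ we have $h_c(\beta)<0$, and*
$$F(\beta,h_c+\Delta)\le2(2+\alpha)\,\frac{\Delta^2}{h_c^2}\qquad\text{for }0\le\Delta\le|h_c|/2 .$$

Thus the critical exponent is changed for every $\alpha>1/2$. No invertibility is needed, so both theorems apply for instance to fractional Gaussian noise with Hurst index smaller than $1/2$.

The last result is quantitative. For a constant $\varepsilon_0>0$ define
$$N_\beta:=\sup\{n\ge1:\ \beta^2\Lambda B(n)\le\varepsilon_0\},\qquad\Delta_\beta:=\overline K(N_\beta),$$
with $\overline K(\infty):=0$.

**Theorem 1.4 (The critical point shift).** *Let $\alpha\in(0,1)$. There are positive constants $\varepsilon_0,\Delta_0,C$, depending only on $K$, such that the following holds.*

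1. *If $N_\beta\ge2$, then $h_c-h_c^{\rm a}\le C\Delta_\beta$, and (1.2) holds for $C\Delta_\beta<\Delta\le\Delta_0$.*
2. *If $\alpha>1/2$ and $\rho_n\ge0$ for all $n$, then $\liminf_{\beta\downarrow0}(h_c-h_c^{\rm a})/\Delta_\beta>0$.*

Theorem 1.2 is the case $N_\beta=\infty$ of part (1).

**Remark 1.5.** Suppose that $L$ has a positive finite limit. For $\alpha\in(1/2,1)$ and nonnegative summable correlations, Theorem 1.4 gives
$$h_c(\beta)-h_c^{\rm a}(\beta)\asymp\beta^{2\alpha/(2\alpha-1)}\qquad(\beta\downarrow0),$$
which is the same order as for independent charges. For $\alpha=1/2$ it gives $h_c-h_c^{\rm a}\le e^{-c/\beta^2}$ for small $\beta$. We do not prove a lower bound on the shift at $\alpha=1/2$, nor for correlations of varying sign.

**Remark 1.6.** For nonnegative correlations Assumption 1.1 cannot be weakened. If $\sum_n\rho_n=\infty$, the configuration in which every site is a contact already gives $F^{\rm a}=\infty$ for every $\beta>0$.

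### 1.5. Strategy and outline

We never solve the annealed model. Instead we close the following loop by induction on the length of the system.

1. A pointwise bound on $\mathbb EZ_j$ gives a bound on the variance of $Z_j$.
2. Given the variance bound, an excessively large value of $\sum_{j\le n}\mathbb EZ_j$ certifies quenched localization.
3. Below the quenched correlation length this cannot happen, so the sum is bounded.
4. The bound on the sum gives the pointwise bound at the next length.

Step 2 is a version of the finite volume test of [C, Ch. 2] and [CGG], which is closely tied to the rare stretch strategy of Bodineau and Giacomin [BG]. Closing an estimate on itself through the finiteness of a "bubble" such as $B(\infty)$ is familiar from the self-avoiding walk [MS].

Section 2 contains a decoupling inequality and step 1. Section 3 gives finite volume criteria for both phases, and Section 4 runs the induction. Theorem 1.4(1), and with it Theorem 1.2, is proved in Section 5. Theorems 1.4(2) and 1.3 are proved in Section 6. Two auxiliary facts are left to the Appendix.

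## 2. Decoupling the charges

From here to the end of §6.1 we assume $\alpha\in(0,1)$, $\beta^2\Lambda\le1$ and $|h|\le1$, except in Lemma 3.1, which is general. The constants $c,C,C_0,C_1,\dots$ and those implicit in $\asymp$ depend only on $K$, unless stated otherwise.

### 2.1. Some consequences of regular variation

Set $v(0):=1$ and $V(n):=\sum_{j=0}^nv(j)$. Karamata's theorem and Potter's bounds [BGT, §1.5] give, for $n\ge1$ and $\delta\in(0,1]$,
$$nK(n)\asymp\overline K(n),\qquad V(n)\asymp\frac1{\overline K(n)},\qquad\sum_{j=0}^n\overline K(j)\asymp n\overline K(n), \tag{2.1}$$
$$\sum_{\ell\le\delta n}\ell K(\ell)\le C\delta^{(1-\alpha)/2}\,n\overline K(n). \tag{2.2}$$

Convolutions are always taken over strictly positive integers. Since one of the two arguments is at least $n/2$,
$$(v*v)(n)\le C_1V(n)\,v(n),\qquad(v^2*v^2)(n)\le C_1B(n)\,v(n)^2 . \tag{2.3}$$

Finally, $1-\sum_nK(n)e^{-\lambda n}\sim\Gamma(1-\alpha)\overline K(\lceil1/\lambda\rceil)$ as $\lambda\downarrow0$. Hence, for $\Delta\in(0,1]$,
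$$\overline K(n)\asymp\Delta\quad\Longrightarrow\quad F_0(\Delta)\asymp1/n . \tag{2.4}$$

### 2.2. A decoupling inequality

A *block variable* on a finite interval $I\subset\mathbb Z$ is a random variable of the form
$$Y=\sum_{T\subset I}c(T)\prod_{t\in T}w_t,\qquad c(T)\ge0 .$$
For example, $Z_{a,b}$ is a block variable on $(a,b]$. We associate to $Y$ the weights $\mu(T):=c(T)\,\mathbb E\prod_{t\in T}w_t$. Given $\eta,\zeta\in[0,1]$, we set
$$\|Y\|^2:=e^\zeta\sum_{T,T'}\mu(T)\mu(T')\,e^{\eta|T\cap T'|}.$$
The pair $(\eta,\zeta)$ is called *admissible* if
$$\mathbb E\prod_{r=1}^mY_r\le\prod_{r=1}^m\|Y_r\| \tag{2.5}$$
for every family of block variables on disjoint intervals.

**Lemma 2.1.**

1. *The pair $(\beta^2\Lambda,0)$, called the standard pair, is admissible. For this pair we also have $\mathbb EY^2\le\|Y\|^2$.*
2. *If $\rho\ge0$ and $Q\in\mathbb N$, then the pair*
$$\eta=\beta^2\sum_{|k|>Q}\rho_k,\qquad\zeta=2\beta^2\sum_{k=1}^Qk\rho_k$$
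*is admissible, provided both numbers are at most $1$.*
3. *If $\rho\ge0$, then $\mathbb E\prod_rY_r\ge\prod_r\mathbb EY_r$ for block variables on disjoint intervals.*

**Proof.** Let $I_1,\dots,I_m$ be the intervals. Define a matrix $J$ on their union by $J_{ij}:=\beta^2\rho_{i-j}$ if $i,j$ lie in different intervals, and $J_{ij}:=0$ otherwise. If $x$ denotes the indicator of $T_1\cup\dots\cup T_m$, then
$$\mathbb E\prod_rY_r=\sum_{T_1,\dots,T_m}e^{\frac12\langle x,Jx\rangle}\prod_r\mu_r(T_r). \tag{2.6}$$
This proves part (3).

Now let $J'$ be any symmetric matrix with vanishing diagonal blocks and operator norm at most $\eta$. We claim that
$$\sum_{T_1,\dots,T_m}e^{\frac12\langle x,J'x\rangle}\prod_r\mu_r(T_r)\le\prod_r\Big(\sum_{T,T'}\mu_r(T)\mu_r(T')e^{\eta|T\cap T'|}\Big)^{1/2}. \tag{2.7}$$
The case $\eta=0$ is trivial. Otherwise $\Sigma:=\mathrm{Id}+J'/\eta$ satisfies $0\le\Sigma\le2\,\mathrm{Id}$, and its diagonal blocks are identity matrices. Let $\xi$ be a centered Gaussian vector with covariance $\Sigma$, and put
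$$\Phi_r:=\sum_{T\subset I_r}\mu_r(T)\exp\Big(\sqrt\eta\sum_{t\in T}\xi_t-\frac\eta2|T|\Big).$$
The two sides of (2.7) equal $E\prod_r\Phi_r$ and $\prod_r(E\Phi_r^2)^{1/2}$. So (2.7) is the Gaussian Hölder inequality of [KLS, CDP], which is stated and proved in §7.1.

For part (1), write $J=\beta^2(\Gamma-\Gamma_0)$, where $\Gamma$ is the covariance matrix of the charges and $\Gamma_0$ is its block diagonal part. Both matrices lie between $0$ and $\Lambda\,\mathrm{Id}$. Hence $J$ has norm at most $\beta^2\Lambda$, and (2.7) applies with $J'=J$.

For the second moment, set $m_k:=\sum_T\mu(T)\mathbf 1_T^{\otimes k}$. Then
$$\mathbb EY^2=\sum_{k\ge0}\frac{\beta^{2k}}{k!}\langle m_k,\Gamma^{\otimes k}m_k\rangle\le\sum_{k\ge0}\frac{(\beta^2\Lambda)^k}{k!}|m_k|^2=\|Y\|^2 .$$

For part (2), let $J'$ consist of the entries of $J$ with $|i-j|>Q$. Its row sums are at most $\eta$, hence so is its norm. Every remaining pair $i<j$ straddles the right end of the interval containing $i$, and at most $k$ pairs at distance $k$ straddle a given end. Therefore $\frac12\langle x,(J-J')x\rangle\le m\zeta/2$, and (2.5) follows from (2.6) and (2.7). ∎

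### 2.3. From the mean to the variance

Fix an admissible pair. For $n\ge1$ define
$$G(n):=\mathbb EZ_n,\qquad g(n):=\|Z_n\|,\qquad s(n):=\sqrt{g(n)^2-G(n)^2},$$
and set $G(0)=g(0)=1$, $s(0)=0$. Thus $G\le g\le G+s$. For the standard pair, Lemma 2.1(1) gives
$$\operatorname{Var}Z_n\le s(n)^2. \tag{2.8}$$
For a single site we have $\kappa:=\|w_0\|\le e^3$.

Let $\mu_n$ denote the weights of $Z_n$. For $X=\{x_1<\dots<x_{k-1}\}\subset\{1,\dots,n-1\}$, with $x_0:=0$ and $x_k:=n$, inequality (2.5) gives
$$\sum_{T\supset X}\mu_n(T)=\mathbb E\prod_{i=1}^kZ_{x_{i-1},x_i}\le\prod_{i=1}^kg(x_i-x_{i-1}). \tag{2.9}$$

**Lemma 2.2.** *For every $A\ge1$ and $\varepsilon\in(0,1]$ there is $\vartheta(A,\varepsilon)\in(0,1]$, depending otherwise only on $K$, with the following property. Suppose that $\eta B(n)+\zeta\le\vartheta(A,\varepsilon)$ and that $G(j)\le Av(j)$ for $1\le j\le n$. Then $s(j)\le\varepsilon v(j)$ for $1\le j\le n$.*

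**Proof.** Put $\gamma:=e^\eta-1\le2\eta$. If $T$ and $T'$ both contain $j$, then
$$e^{\eta|T\cap T'|}=e^\eta\sum_{X\subset(T\cap T')\setminus\{j\}}\gamma^{|X|}.$$
We isolate the term $X=\emptyset$ and apply (2.9) to the others, getting
$$g(j)^2\le e^{\eta+\zeta}\Big(G(j)^2+\sum_{k\ge2}\gamma^{k-1}(g^2)^{*k}(j)\Big).$$

The sum involves only the values $g(i)$ with $i<j$. By induction on $j$ we may assume that they satisfy $g(i)\le2Av(i)$. Iterating (2.3) gives $(v^2)^{*k}(j)\le(C_1B(n))^{k-1}v(j)^2$. Therefore
$$\frac{s(j)^2}{v(j)^2}\le(e^{\eta+\zeta}-1)A^2+4A^2e^{\eta+\zeta}\sum_{k\ge1}\big(8A^2C_1\,\eta B(n)\big)^k .$$
Since $B(n)\ge1$, the right-hand side is at most $\varepsilon^2$ when $\eta B(n)+\zeta$ is small enough. ∎

## 3. Reading the phase at finite volume

The state of the system at scale $n\ge1$ will be described by
$$\psi_n:=\overline K(n)\sum_{j=0}^nG(j),\qquad\sigma_n:=\overline K(n)\sum_{j=0}^ns(j),\qquad\Psi_n:=\psi_n+\sigma_n .$$
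These are continuous functions of $h$.

### 3.1. Visiting the favorable blocks

Let $W_\ell:=\sum_{1\le a\le b\le\ell}w_aZ_{a,b}$ be the total weight of the nonempty contact sets in $\{1,\dots,\ell\}$. Put $q:=2+\alpha$.

**Lemma 3.1.** *Let $\alpha>0$, $\beta\ge0$ and $h\in\mathbb R$ be arbitrary. There is $c_1>0$, depending only on $K$, such that the following holds for all $\ell\in\mathbb N$ and $t>0$. If $p:=\mathbb P(K(\ell)W_\ell\ge t)>0$, then*
$$F\ge\frac p{2\ell}\log\big(c_1t\,p^q\big). \tag{3.1}$$
*If $\rho\ge0$, we also have*
$$F^{\rm a}\ge\frac1{2\ell}\log\big(c_1K(\ell)\,\mathbb EW_\ell\big). \tag{3.2}$$

**Proof.** Take $N=2m\ell$ and consider the blocks $((2i-1)\ell,2i\ell]$ for $1\le i<m$. Call a block *good* if the corresponding translate of $K(\ell)W_\ell$ is at least $t$. Let $i_1<\dots<i_k$ be the good blocks, and set $i_0:=0$, $i_{k+1}:=m$ and $d_r:=i_r-i_{r-1}$.

We keep only the configurations that visit every good block and have no other contact before $N$. The $r$-th connecting jump has length between $\ell$ and $3d_r\ell$. By Potter's bounds its weight is at least $c_1K(\ell)d_r^{-q}$. Since $\sum_rd_r=m$, we get
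$$\log Z_N\ge\log\big(c_1K(\ell)w_N\big)+k\log(c_1t)-q(k+1)\log\frac m{k+1}.$$
By stationarity $\mathbb Ek=p(m-1)$. We take expectations, using the concavity of $x\mapsto x\log(m/x)$. Dividing by $N$ and letting $m\to\infty$ gives (3.1).

For (3.2) we visit all the blocks, and bound the expectation of the product from below by the product of the expectations, as in (2.6). ∎

### 3.2. A criterion for localization

**Lemma 3.2.** *There is $C_0\ge1$ such that the following holds for all $n\ge1$.*

1. *For the standard pair: if $s(j)\le v(j)$ for $1\le j\le n$ and $\psi_n>C_0$, then $F>1/n$.*
2. *If $\rho\ge0$ and $h\le h_c^{\rm a}$, then $\psi_n\le C_0$.*

**Proof.** Set $Y_a:=\sum_{j=0}^nZ_{a,a+j}$. Then $\mathbb EY_a=\psi_n/\overline K(n)$ and $W_{2n}\ge\sum_{a=1}^nw_aY_a$.

(1) By (2.8) and (2.1), the standard deviation of $Y_a$ is at most $C/\overline K(n)$. If $C_0$ is large, Chebyshev's inequality gives $\mathbb P(Y_a<\frac12\mathbb EY_a)\le\frac14$. So the event
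$$\{Y_a\ge\tfrac12\mathbb EY_a,\ \omega_a\ge0\}$$
has probability at least $1/4$. Consequently, with probability at least $1/8$, it occurs for at least $n/8$ values of $a\in\{1,\dots,n\}$. In that case
$$K(2n)W_{2n}\ge K(2n)\,\frac n8\,e^{-1}\,\frac{\psi_n}{2\overline K(n)}\ge c\,C_0 .$$
Applying (3.1) with $\ell=2n$ and $t=cC_0$ gives $F\ge\frac1{32n}\log(c_1cC_08^{-q})$. This exceeds $1/n$ if $C_0$ is large enough.

(2) By Lemma 2.1(3), $K(2n)\mathbb EW_{2n}\ge c\psi_n$. For $h<h_c^{\rm a}$ we have $F^{\rm a}=0$, so (3.2) gives $\psi_n\le1/(c_1c)$. The case $h=h_c^{\rm a}$ follows by continuity. ∎

### 3.3. A criterion for delocalization

The next argument is of Simon–Lieb type [S]. Given $R\in\mathbb N$, we cut a configuration contributing to $Z_N$ as follows. Set $t_0:=0$. As long as $N-t_{r-1}>R$, let $t_r$ be the first contact after $t_{r-1}+R$. Let $t_r'$ be the contact preceding $t_r$, possibly equal to $t_{r-1}$. This gives
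$$Z_N=\sum_{k\ge0}\ \sum_{(t'_r,t_r)_{r\le k}}\Big(\prod_{r=1}^kZ_{t_{r-1},t'_r}\,K(t_r-t'_r)\,w_{t_r}\Big)Z_{t_k,N}, \tag{3.3}$$
where the inner sum runs over $t_{r-1}\le t_r'\le t_{r-1}+R<t_r$ and $0\le N-t_k\le R$.

In each term the random factors are block variables on disjoint intervals. So (2.5) bounds its expectation by replacing every $Z_{a,b}$ with $g(b-a)$ and every $w_{t_r}$ with $\kappa$. The total weight of one stretch then becomes
$$\varphi_R:=\kappa\sum_{i=0}^Rg(i)\,\overline K(R-i).$$

**Lemma 3.3.** *There is $C_3$ such that, for every admissible pair and every $n\ge1$, some integer $R\in[n/2,n]$ satisfies $\varphi_R\le C_3\Psi_n$. Moreover*
$$F^{\rm a}\le\frac2n\log^+(C_3\Psi_n).$$

**Proof.** There are at least $n/2$ integers in $[n/2,n]$. By (2.1), the average of $\varphi_R$ over them is at most
$$\frac{2\kappa}n\sum_{i=0}^ng(i)\sum_{j=0}^n\overline K(j)\le C_3\Psi_n .$$
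Every stretch in (3.3) is longer than $R$. Hence, for $\lambda\ge0$,
$$\sum_Ne^{-\lambda N}G(N)\le\sum_{k\ge0}\big(e^{-\lambda R}\varphi_R\big)^k\sum_{j=0}^Rg(j).$$
It follows that $F^{\rm a}\le R^{-1}\log^+\varphi_R$. ∎

## 4. An a priori bound below the correlation length

The following proposition is the central step. Note that its case (a) bounds *annealed* quantities under a hypothesis on the *quenched* free energy.

**Proposition 4.1.** *There is $A\ge1$, depending only on $K$, with the following property. Let $\varepsilon\in(0,1]$ and $n\ge1$, and let $(\eta,\zeta)$ be an admissible pair with $\eta B(n)+\zeta\le\vartheta(A,\varepsilon)$. Assume one of the following:*

- *(a) the pair is the standard one and $nF(\beta,h)\le1$;*
- *(b) $\rho\ge0$ and $h\le h_c^{\rm a}$.*

*Then $G(j)\le Av(j)$ and $s(j)\le\varepsilon v(j)$ for $1\le j\le n$.*

**Proof.** By Lemma 2.2 it suffices to bound $G$. Let $1\le m\le n$, and suppose that $G(j)\le Av(j)$ for $1\le j<m$. We show that $G(m)\le Av(m)$. The constant $A$ is chosen at the end.

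*First step: a bound on the sum.* Lemma 2.2 gives $s(j)\le v(j)$, and hence $g(j)\le2Av(j)$, for $j<m$. If $m\ge2$, Lemma 3.2 yields $\psi_{m-1}\le C_0$, both in case (a) and in case (b). Therefore, also when $m=1$,
$$\sum_{j=0}^{m-1}g(j)\le\frac{C_2}{\overline K(m)}. \tag{4.1}$$
The essential point is that $C_2$ does not depend on $A$.

*Second step: a pointwise bound.* The lengths of the jumps of a configuration add up to $m$. Marking one jump gives the identity
$$mZ_m=\sum_{\substack{i,j\ge0,\ \ell\ge1\\ i+\ell+j=m}}\ell K(\ell)\,Z_{0,i}\,w_{i+\ell}\,Z_{i+\ell,m}.$$
By (2.5),
$$mG(m)\le\kappa\sum_{i+\ell+j=m}g(i)\,\ell K(\ell)\,g(j). \tag{4.2}$$
Here $i,j<m$. Fix $\delta\in(0,1/2]$ and split the sum according to the size of $\ell$.

If $\ell>\delta m$, then $\ell K(\ell)\le C_\delta\overline K(m)$. By (4.1) these terms contribute at most
$$\kappa\,C_\delta\,\frac{C_2^2}{\overline K(m)}=\kappa\,C_\delta C_2^2\;m\,v(m).$$

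If $\ell\le\delta m$, then one of $i,j$ is at least $m/4$, and the corresponding value of $g$ is at most $CAv(m)$. By (4.1) and (2.2) these terms contribute at most
$$2\kappa\,CAv(m)\,\frac{C_2}{\overline K(m)}\sum_{\ell\le\delta m}\ell K(\ell)\le C'\delta^{(1-\alpha)/2}A\;m\,v(m).$$

Altogether
$$G(m)\le\big(e^3C_\delta C_2^2+C'\delta^{(1-\alpha)/2}A\big)\,v(m).$$
We first choose $\delta$ so that $C'\delta^{(1-\alpha)/2}\le1/2$, and then $A:=\max(1,2e^3C_\delta C_2^2)$. This closes the induction. ∎

## 5. The weak disorder regime: proof of Theorem 1.4(1)

In this section we use the standard pair. Choose $\varepsilon_*\in(0,1]$ so that $\varepsilon_*\overline K(n)V(n)\le1/(4C_3)$ for all $n$, and set
$$\varepsilon_0:=\min\{\vartheta(A,\varepsilon_*),\ \vartheta(12A,1)\}.$$
We display the dependence on $h$ when needed. By (1.1), $h_c^{\rm a}\in[-1/2,0]$.

### 5.1. Estimates at the annealed critical point

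Since $F(\beta,h_c^{\rm a})=0$, Proposition 4.1(a) applies at $h=h_c^{\rm a}$ for every $n\le N_\beta$. For such $n$,
$$g(n)\le2Av(n),\qquad\sigma_n(h_c^{\rm a})\le\frac1{4C_3}. \tag{5.1}$$

For $h>h_c^{\rm a}$ we have $F^{\rm a}>0$, so Lemma 3.3 forces $\Psi_n(h)>1/C_3$. Letting $h\downarrow h_c^{\rm a}$ and using (5.1), we obtain
$$\psi_n(h_c^{\rm a})^2-\sigma_n(h_c^{\rm a})^2=\Psi_n(\Psi_n-2\sigma_n)\ge\frac1{2C_3^2}\qquad(n\le N_\beta). \tag{5.2}$$

### 5.2. The lower bound on the quenched free energy

Let $\Delta\in(0,1]$. Raising $h$ by $\Delta$ multiplies the weight of a contact set $T$ by $e^{\Delta|T|}\ge\Delta(1+|T|)$. Furthermore, $\sum_{x=0}^jZ_{0,x}Z_{x,j}$ counts each contact set exactly $1+|T|$ times. Hence
$$\frac{\psi_{2n}(h+\Delta)}{\overline K(2n)}\ge\Delta\sum_{x,y=0}^n\mathbb E\big[Z_{0,x}Z_{x,x+y}\big], \tag{5.3}$$
where the right-hand side is computed at $h$.

By (2.8) and the Cauchy–Schwarz inequality, each expectation is at least $G(x)G(y)-s(x)s(y)$. Taking $h=h_c^{\rm a}$ and using (5.2) gives
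$$\psi_{2n}(h_c^{\rm a}+\Delta)\ge c\,\frac{\Delta}{\overline K(n)}\qquad(n\le N_\beta).$$

On the other hand, suppose that $2n\le N_\beta$ and $2nF(\beta,h_c^{\rm a}+\Delta)\le1$. Then Proposition 4.1(a) gives $\psi_{2n}(h_c^{\rm a}+\Delta)\le C$. Comparing the two bounds, we find $C_4\ge1$ such that
$$1\le n\le N_\beta/2,\quad C_4\overline K(n)<\Delta\le1\quad\Longrightarrow\quad F(\beta,h_c^{\rm a}+\Delta)>\frac1{2n}. \tag{5.4}$$

If $N_\beta=\infty$, we let $n\to\infty$ in (5.4) and get $h_c=h_c^{\rm a}$. Otherwise we take $n=\lfloor N_\beta/2\rfloor$. Since $h_c-h_c^{\rm a}\le1/2$ in any case,
$$h_c-h_c^{\rm a}\le C_4\overline K(\lfloor N_\beta/2\rfloor)\le C\Delta_\beta .$$

For $C\Delta_\beta<\Delta\le1$, let $n\ge1$ be the smallest integer with $C_4\overline K(n)<\Delta$. Then $n\le N_\beta/2$ and $\overline K(n)\asymp\Delta$. The first inequality in (1.2) follows from (5.4) and (2.4).

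### 5.3. The upper bound on the annealed free energy

Choose $C_5\ge1$ so that $C_5\Delta\le\overline K(n)$ implies $4AC_1\Delta V(n)\le1/2$. Set $\Delta_0:=\overline K(1)/C_5$. Given $\Delta\in(\Delta_\beta,\Delta_0]$, let $n$ be the largest integer with $C_5\Delta\le\overline K(n)$. Then $1\le n\le N_\beta$ and $\overline K(n)\asymp\Delta$.

For $T\ni j$ we expand
$$e^{\Delta|T|}=e^\Delta\sum_{X\subset T\setminus\{j\}}(e^\Delta-1)^{|X|}.$$
We then apply (2.9) at $h_c^{\rm a}$, followed by (5.1) and (2.3). For $1\le j\le n$, the value of $G(j)$ at $h_c^{\rm a}+\Delta$ is at most
$$e\sum_{k\ge1}(2\Delta)^{k-1}g^{*k}(j)\le2eA\,v(j)\sum_{k\ge0}\big(4AC_1\Delta V(n)\big)^k\le12A\,v(j).$$

By the choice of $\varepsilon_0$, Lemma 2.2 gives $s(j)\le v(j)$ at $h_c^{\rm a}+\Delta$ for $j\le n$. Hence $\Psi_n(h_c^{\rm a}+\Delta)\le C$. Lemma 3.3 and (2.4) now yield
$$F^{\rm a}(\beta,h_c^{\rm a}+\Delta)\le\frac Cn\le C'F_0(\Delta).$$
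This completes the proof of Theorem 1.4(1), and of Theorem 1.2. ∎

## 6. The relevant regime

### 6.1. The shift of the critical point: proof of Theorem 1.4(2)

Let $\alpha\in(1/2,1)$ and $\rho\ge0$. We use the method of fractional moments and change of measure [DGLT], with the coarse graining of [T2]. What the correlated case requires in addition is control of the annealed model well beyond the scale $N_\beta$. This is provided by Lemma 2.1(2).

Fix a large integer $M$ and set
$$n:=MN_\beta,\qquad\Delta:=\beta/\sqrt n,\qquad h_\pm:=h_c^{\rm a}\pm\Delta .$$
We have $B(n)\sim nv(n)^2/(2\alpha-1)$, and this sequence is regularly varying with index $2\alpha-1$. Hence, as $\beta\downarrow0$,
$$\beta^2B(n)\to\frac{\varepsilon_0}\Lambda M^{2\alpha-1},\qquad\frac{\Delta^2}{\overline K(n)^2}\to\frac{(2\alpha-1)\varepsilon_0}\Lambda M^{2\alpha-1}. \tag{6.1}$$
In particular $\Delta/\Delta_\beta$ has a positive limit. It therefore suffices to show that $F(\beta,h_+)=0$ for some fixed $M$ and all small $\beta$.

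*First step: $\Psi_n(h_-)$ can be made arbitrarily small.* We apply (5.3) at $h=h_-$. By Lemma 2.1(3), each expectation there is at least $G(x)G(y)$. By Lemma 3.2(2), $\psi_{2n}(h_c^{\rm a})\le C_0$. Thus
$$\psi_n(h_-)^2\le C\,\overline K(n)/\Delta .$$
Given $\varepsilon\in(0,1]$, by (6.1) we can fix $M$ so that $\psi_n(h_-)\le\varepsilon$ for small $\beta$.

Next take the pair of Lemma 2.1(2). By (6.1) we can fix $Q$ so large that $\eta B(n)\le\vartheta(A,\varepsilon)/2$ for small $\beta$. For this $Q$ we have $\zeta\to0$ as $\beta\downarrow0$. Proposition 4.1(b) then gives $\sigma_n(h_-)\le C\varepsilon$. Consequently $\Psi_n(h_-)\le C\varepsilon$ for small $\beta$.

*Second step: coarse graining.* Let $R$ be given by Lemma 3.3 at $h_-$. In (3.3) set $i_r:=\lfloor t_r/R\rfloor$, so that $0=i_0<i_1<\dots<i_k$. Let $Z_N^{\mathbf i}$ be the contribution of a given sequence $\mathbf i=(i_0,\dots,i_k)$.

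We bound the weight at $h_-$ of one stretch with $i_r-i_{r-1}=d$, uniformly in its starting point. This weight is always at most $\varphi_R\le C_3\Psi_n(h_-)$.

If $d\ge3$, the final jump of the stretch is longer than $(d-2)R\ge dn/6$, and it has at most $R$ possible endpoints. Since $1+\alpha>3/2$, Potter's bounds show that the weight is at most
$$C\,nK(n)\,d^{-3/2}\sum_{i\le R}g(i)\le C'\,\Psi_n(h_-)\,d^{-3/2}.$$
Summing successively over $t_k,\dots,t_1$, we get
$$\mathbb EZ^{\mathbf i}_N(h_-)\le\max_{j\le R}g(j)\,\prod_{r=1}^k\frac{C\varepsilon}{(i_r-i_{r-1})^{3/2}}. \tag{6.2}$$

*Third step: change of measure.* All the contacts in $Z^{\mathbf i}_N$ lie in
$$D:=\bigcup_{r=0}^k\,[\,i_rR,(i_r+2)R\,).$$
Put $X:=2n^{-1/2}\sum_{j\in D}\omega_j$. Assumption 1.1 gives $\operatorname{Var}X\le8\Lambda(k+1)$. Since $\rho\ge0$ and $\rho_0=1$, we have $\beta\operatorname{Cov}(X,\omega_t)\ge2\Delta$ for every $t\in D$. Computing the Gaussian integrals term by term,
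$$\mathbb E\big[e^{-X}Z_N^{\mathbf i}(h_+)\big]\le e^{4\Lambda(k+1)}\,\mathbb EZ_N^{\mathbf i}(h_-).$$
Hölder's inequality now gives
$$\mathbb E\big[Z_N^{\mathbf i}(h_+)^{4/5}\big]\le\mathbb E\big[e^{-X}Z_N^{\mathbf i}(h_+)\big]^{4/5}\,\mathbb E\big[e^{4X}\big]^{1/5}\le e^{16\Lambda(k+1)}\big(\mathbb EZ_N^{\mathbf i}(h_-)\big)^{4/5}.$$

We sum over $\mathbf i$, using the subadditivity of $x\mapsto x^{4/5}$ and (6.2):
$$\sup_N\mathbb E\big[Z_N(h_+)^{4/5}\big]\le e^{16\Lambda}\max_{j\le R}g(j)^{4/5}\sum_{k\ge0}\Big(e^{16\Lambda}(C\varepsilon)^{4/5}\sum_{d\ge1}d^{-6/5}\Big)^k .$$
This is finite if $\varepsilon$ was chosen small enough in terms of $K$ and $\Lambda$. By Jensen's inequality, $F(\beta,h_+)=0$. ∎

### 6.2. Smoothing: proof of Theorem 1.3

Now $\alpha>0$ and $\beta>0$ are arbitrary. The inequality $h_c<0$ is proved in §7.2. We follow the rare stretch argument of [GT], but we dilate the charges instead of shifting them. The entropy cost of a dilation is bounded independently of the covariance.

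Fix $\delta>0$, work at $h=h_c(\beta)$, and set $F':=F((1+\delta)\beta,h_c(\beta))$. Let $\widetilde{\mathbb P}$ be the law of $(1+\delta)\omega$. On $\ell$ consecutive sites its relative entropy with respect to $\mathbb P$ is at most
$$\ell\Big(\frac{(1+\delta)^2-1}2-\log(1+\delta)\Big)\le\ell\delta^2 .$$

For $\varepsilon>0$ let $E_\ell:=\{W_\ell\ge e^{\ell(F'-\varepsilon)}\}$. Since $W_\ell\ge w_1Z_{1,\ell}$, we have $\widetilde{\mathbb P}(E_\ell)\to1$. The entropy inequality
$$\widetilde{\mathbb P}(E_\ell)\log\frac1{\mathbb P(E_\ell)}\le\ell\delta^2+\log2$$
then gives $\mathbb P(E_\ell)\ge e^{-\ell\delta^2-o(\ell)}$.

Because $F(\beta,h_c)=0$, inequality (3.1) forces
$$c_1K(\ell)\,e^{\ell(F'-\varepsilon)}\,\mathbb P(E_\ell)^q\le1 .$$
Letting $\ell\to\infty$ and then $\varepsilon\downarrow0$, we obtain
$$F\big((1+\delta)\beta,h_c(\beta)\big)\le q\,\delta^2. \tag{6.3}$$

Finally, let $t:=\Delta/|h_c|\in(0,1/2]$, and observe that
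$$(\beta,h_c+\Delta)=(1-t)\Big(\frac\beta{1-t},\,h_c\Big)+t\,(0,0).$$
We use the convexity of $F$, the identity $F(0,0)=0$, and (6.3) with $\delta=t/(1-t)$. This gives
$$F(\beta,h_c+\Delta)\le\frac{qt^2}{1-t}\le2qt^2. \qquad∎$$

## 7. Appendix

### 7.1. A Gaussian Hölder inequality

The following statement is a special case of the results in [CDP]; see also [KLS].

*Let $\xi$ be a centered Gaussian vector indexed by a disjoint union $I_1\cup\dots\cup I_m$. Suppose that its covariance satisfies $\Sigma\le2\,\mathrm{Id}$ and that its diagonal blocks are identity matrices. Let $\Phi_r$ be a nonnegative function of $\xi|_{I_r}$ with finite second moment. Then*
$$E\prod_r\Phi_r\le\prod_r\big(E\Phi_r^2\big)^{1/2}.$$

We include the proof for the functions used in Lemma 2.1. These are finite sums of exponentials, and we may assume that they are strictly positive.

Write $\xi=\xi(1)$, where $\xi(\cdot)$ is a Brownian motion with covariance $\Sigma$ and filtration $(\mathcal F_t)$. The positive martingale $M_r(t):=E[\Phi_r^2\mid\mathcal F_t]$ is a smooth function of $t$ and $\xi(t)|_{I_r}$. Hence $dM_r=M_r\langle b_r,d\xi\rangle$, with $b_r$ supported in $I_r$.

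Put $b:=\sum_rb_r$ and $P:=\prod_rM_r^{1/2}$. By Itô's formula the drift of $P$ is
$$P\Big(\frac18\langle b,\Sigma b\rangle-\frac14|b|^2\Big)\le0 .$$
So $P$ is a nonnegative supermartingale, and $EP(1)\le P(0)$ is the required inequality. ∎

### 7.2. The quenched critical point is negative

We adapt an argument of Alexander and Sidoravicius [AS]. Since $\rho_n\to0$, we have $\rho_1<1$. Hence
$$b:=\mathbb E\log\cosh\big(\beta(\omega_1-\omega_2)/2\big)>0 .$$
For $\lambda>0$ set $z:=\sum_nK(n)e^{-\lambda n}$. Let $\mathbf P_\lambda$ be the law of a renewal process $\tau$ with step distribution $K_\lambda(n):=K(n)e^{-\lambda n}/z$. Keeping only the configurations with $2m$ contacts gives
$$Z_N\ge e^{\lambda N}(ze^h)^{2m}\,\mathbf P_\lambda(\tau_{2m}=N)\ \mathbf E_\lambda\Big[e^{\beta\sum_{i=1}^{2m}\omega_{\tau_i}}\,\Big|\,\tau_{2m}=N\Big].$$

Given $\mathcal G:=\sigma(\tau_2,\tau_4,\dots,\tau_{2m})$, the points with odd index are independent. By Jensen's inequality,
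$$\mathbb E\log\mathbf E_\lambda\big[e^{\beta\omega_{\tau_{2i-1}}}\,\big|\,\mathcal G\big]\ge0 .$$
When $\tau_{2i}-\tau_{2i-2}=3$, the two possible positions of $\tau_{2i-1}$ are equally likely, and the left-hand side equals $b$.

We take logarithms in the bound on $Z_N$ and apply Jensen's inequality to the points with even index. We then use $\mathbb E\log Z_N\le NF$ and average over $N$ with the law of $\tau_{2m}$. The result is
$$(F-\lambda)\,\mathbf E_\lambda\tau_{2m}\ge2m\big(h+\log z+b\,K_\lambda(1)K_\lambda(2)\big)-H_m,$$
where $H_m$ is the Shannon entropy of $\tau_{2m}$. It satisfies $H_m\le\log(e\,\mathbf E_\lambda\tau_{2m})=O(\log m)$.

Letting $m\to\infty$ shows that $F\ge\lambda$ whenever the expression in parentheses on the right is nonnegative. Letting $\lambda\downarrow0$, we conclude that
$$h_c(\beta)\le-b\,K(1)K(2)<0. \qquad∎$$
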